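# A Short Proof of the Factor 2 Theorem for Small Approximate Pareto Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

Diakonikolas and Yannakakis proved that if one objective of a bi-objective problem can be approximately minimized under a hard bound on the other, then an $\epsilon$-Pareto set with at most $2\,\mathrm{OPT}_\epsilon$ points can be found in polynomial time, where $\mathrm{OPT}_\epsilon$ is the least possible size. We give a simpler algorithm and a proof of a few lines. Each round finds one witness and outputs two solutions. No solution covers two witnesses, so there are at most $\mathrm{OPT}_\epsilon$ rounds. The subroutines and their accuracy are as in the original, and the number of calls is at most $3\,\mathrm{OPT}_\epsilon+1$. We also show that the factor 2 is tight for shortest paths and spanning trees by a single reduction for both problems.

# 1 Introduction

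A route can be cheap or fast, and a network can be inexpensive or have low delay, but the two goals usually conflict. The sensible compromises form the *Pareto curve* of the problem. This curve may have exponentially many points, whereas the person who has to choose can inspect only a few. One therefore asks for an *$\epsilon$-Pareto set*: a list of solutions such that every solution is matched, up to a factor $1+\epsilon$ in each objective, by a member of the list. How short a list can be found efficiently?

Papadimitriou and Yannakakis [PY] showed that a list of polynomial length exists when the number of objectives is fixed. They also showed that one can be constructed efficiently exactly when an approximate feasibility question, the *Gap problem*, is tractable. For two objectives, Vassilvitskii and Yannakakis [VY] used a Gap routine to come within a factor 3 of the minimum length $\mathrm{OPT}_\epsilon$. Diakonikolas and Yannakakis [DY] obtained the factor 2 from a routine for the *Restricted problem*, which is to approximately minimize one objective under a hard bound on the other. Their algorithm makes $O(\mathrm{OPT}_\epsilon)$ calls to this routine and to a dual routine derived from it. They also proved that a smaller factor is NP-hard to achieve for shortest paths and spanning trees.

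Two later papers are close to our subject. Bazgan, Jamain and Vanderpooten [BJV] gave a simpler algorithm for the factor 3. Herzel, Bazgan, Ruzika, Thielen and Vanderpooten [HB+] obtained a factor 2 for $\epsilon$-Pareto sets that are exact in one objective, by showing that no solution approximates more than two of the points they return. Their benchmark can be arbitrarily larger than $\mathrm{OPT}_\epsilon$, so their result does not imply that of [DY]. For the latter we know of no earlier proof simpler than the original.

The algorithm of [DY] selects one point per iteration, using thresholds defined by a recurrence. Its analysis sorts an optimal set and proves, by a two-part induction, that the $2i$-th selected point keeps pace with the $i$-th optimal point. We select two points at a time, both computed directly from one uncovered *witness*. The first goal of a round is to get past everything that a solution covering the witness could cover, and one point achieves this by the very definition of the dual routine. The other point covers the thin strip that is missed in doing so. The recurrence, the separate initialization, the sorted optimal set and the induction all disappear. The bound on the number of calls drops from $4\,\mathrm{OPT}_\epsilon$ to $3\,\mathrm{OPT}_\epsilon+1$.

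Several ingredients are borrowed. The sweep is the greedy method of [KP, VY, DY]. The dual routine and its implementation by binary search are from [DY]. Our strip-covering call is the one with which their algorithm selects its first point, and their Fact 3.12 is the counterpart of the inequality in our Lemma 3.6. Paying two points for each member of a packing is the classical maximal matching argument for Vertex Cover (see [GJ]), and the count in [HB+] is similar in spirit. Our contribution is the three-call round, which makes this argument apply directly.

Section 2 fixes the terminology. Section 3 proves the hardness result and then the upper bound, independently of each other. The only outside fact used in these proofs is the NP-hardness of Partition. We do not revisit the black-box lower bound of [DY] or their results on three or more objectives.

# 2 Definitions and Background

We use the model of [DY]. An instance of a bi-objective problem specifies, usually implicitly, a set of solutions. Each solution $s$ has two polynomial-time computable objective values $x(s)$ and $y(s)$, and we identify $s$ with the point $(x(s),y(s))$. Both objectives are minimized; a maximization objective is replaced by its reciprocal.

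The values are positive rationals whose numerators and denominators have at most $m$ bits, for a known $m$ that is polynomial in the size of the instance. Hence all values lie strictly between $2^{-m}$ and $2^m$, and distinct values differ by at least $2^{-2m}$.

Let $\epsilon>0$ be rational. A point $p$ *covers* a point $s$ if
$$x(p)\le(1+\epsilon)\,x(s)\quad\text{and}\quad y(p)\le(1+\epsilon)\,y(s).$$
A set of solutions is an *$\epsilon$-Pareto set* if every solution is covered by one of its members. The least size of such a set is $\mathrm{OPT}_\epsilon$.

An algorithm with an accuracy parameter is *polynomial* if it runs in polynomial time for each fixed value of the parameter. It is *fully polynomial* if its time is also polynomial in the parameter's reciprocal and bit length.

*Notation:* We write $[n]$ for $\{1,\dots,n\}$.

# 3 Two Objectives

We access the solutions through two routines, each taking a positive rational bound and a tolerance $\delta>0$. Either routine may answer NO only when no solution meets its bound. Any other answer is a solution with the following guarantee.

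**(R)** The point $w=\mathrm{Restrict}_\delta(y,\,x\le C)$ satisfies $x(w)\le C$, and $y(w)\le(1+\delta)\,y(s)$ for every solution $s$ with $x(s)\le C$.

**(D)** The point $q=\mathrm{DualRestrict}_\delta(x,\,y\le D)$ satisfies $y(q)\le(1+\delta)D$, and $x(q)\le x(s)$ for every solution $s$ with $y(s)\le D$.

Only the first routine is assumed; the second is built from it in Lemma 3.3. We also use (R) with the strict bound $x<C$. If $C$ has denominator $v$, this is the same constraint on solutions as $x\le C-2^{-m}/v$, so it costs one ordinary call.

Section 3.1 shows that the factor 2 cannot be improved, Section 3.2 achieves it, and Section 3.3 combines the two results.

## 3.1 Lower bound

In the bi-objective shortest path problem (*BSP*) and spanning tree problem (*BST*), each edge of a graph carries a pair of positive rational weights. The solutions are the paths between two given nodes, respectively the spanning trees, and the point of a solution is the sum of the pairs on its edges.

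As in [DY], we reduce from Partition using a chain of parallel edges, and we create $k$ distant clusters of points. The difference is that we fix the ends of each cluster by separate edges. One graph then serves for both problems and all $\epsilon$. (For BST, [DY] use a second construction with fixed $k$ and $\epsilon=O(1/k)$.)

**Theorem 3.1.** *Fix a rational $\epsilon>0$. For both BSP and BST, and for any $k$ from $1$ up to a polynomial, it is NP-hard to distinguish $\mathrm{OPT}_\epsilon=k$ from $\mathrm{OPT}_\epsilon=2k$.*

*Proof.* Given positive integers $z_1,\dots,z_n$ with sum $2B$, it is NP-hard to decide whether some subset has sum $B$ [GJ]. Put $\rho=1+\epsilon$, let $N$ be the least integer exceeding both $2B/\epsilon$ and $\rho^4$, and set $X_j=N^j$ and $Y_j=N^{k+1-j}$ for $j\in[k]$.

Take nodes $v_0,\dots,v_{n+1}$. For $i\in[n]$, join $v_{i-1}$ to $v_i$ by two edges with weights $(z_i,0)$ and $(0,z_i)$. For each $j\in[k]$, join $v_n$ to $v_{n+1}$ by three edges with weights
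$$L_j=(X_j,\ \rho^2Y_j),\qquad M_j=(\rho X_j-B,\ \rho Y_j-B),\qquad R_j=(\rho^2X_j,\ Y_j).$$
The construction takes polynomial time. To make all weights positive, add $(1/n,1/n)$ to each of the first $2n$ edges and subtract $(1,1)$ from each of the others; this changes no solution point.

The spanning trees of this graph are exactly its $v_0$–$v_{n+1}$ paths. Their points are obtained by adding $(u,\,2B-u)$, for a subset sum $u$, to some $L_j$, $M_j$ or $R_j$. Call the points with index $j$ *cluster $j$*. Since $2B\le\epsilon X_j$ and $2B\le\epsilon Y_j$, they satisfy
$$X_j+u\le x\le\rho^3X_j,\qquad Y_j+2B-u\le y\le\rho^3Y_j. \tag{1}$$
As $N>\rho^4$, a point has too large an $x$ to cover any point of an earlier cluster, and too large a $y$ to cover any point of a later one. So each cluster must be covered by its own points.

Two points always suffice for cluster $j$. By (1), the point $M_j+(0,2B)=(\rho X_j-B,\ \rho Y_j+B)$ covers all its points with $u\le B$. Symmetrically, $M_j+(2B,0)$ covers those with $u\ge B$.

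The least $x$ in the cluster is $X_j$ and the least $y$ is $Y_j$. Hence a single point covers the cluster if and only if it has $x\le\rho X_j$ and $y\le\rho Y_j$. This rules out $L_j$ and $R_j$, and it holds for $M_j+(u,2B-u)$ exactly when $u=B$. Thus $\mathrm{OPT}_\epsilon=k$ if $B$ is a subset sum, and $\mathrm{OPT}_\epsilon=2k$ otherwise. ∎

*Remark* 3.2. The statement in [DY] has $2k-1$ in place of $2k$. To obtain that form for $k\ge2$, delete $L_1$ and $R_1$. The remaining points of cluster 1 have $y\ge\rho Y_1-B\ge Y_1+B$, so $M_1+(0,2B)$ covers them all.

## 3.2 Two Objectives Algorithm

### 3.2.1 The Dual Routine

The following reduction is from [DY]. We include its proof to keep the paper self-contained.

**Lemma 3.3.** *A call to $\mathrm{DualRestrict}_\delta(x,\,y\le D)$ can be answered with at most $3m+1$ calls to $\mathrm{Restrict}_\delta$.*

*Proof.* Say that a call $\mathrm{Restrict}_\delta(y,\,x\le C)$ *succeeds* if it returns a point with $y\le(1+\delta)D$. By (R), failure implies that every solution with $y\le D$ has $x>C$.

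If the call with $C=2^m$ fails, answer NO. Otherwise start from $[\ell,h]=[0,2^m]$ and bisect $3m$ times, moving $h$ to the midpoint if the call there succeeds and moving $\ell$ to it otherwise. Return the point $q$ from the last successful call. It has $y(q)\le(1+\delta)D$. Every solution $s$ with $y(s)\le D$ has $x(s)>\ell=h-2^{-2m}\ge x(q)-2^{-2m}$, and therefore $x(s)\ge x(q)$. ∎

### 3.2.2 Algorithm Description

We sweep from right to left, keeping a bound $C$ such that all solutions with $x\ge C$ are covered. Among the other solutions we find a witness $w$ of nearly minimum $y$. We then ask the dual routine for a point $b$ that is at least as far left as every solution with $y\le(1+\epsilon)y(w)$. Since the routines are inexact, $b$ may be slightly too high to cover the solutions in a thin horizontal strip around $w$. A second point $a$ takes care of that strip.

Let $\delta>0$ be a rational with $(1+\delta)^3\le1+\epsilon$, which is the condition used in [DY]. One valid choice is $\delta=\epsilon/(3+3\epsilon)$, since then $(1+\delta)^{-3}\ge1-3\delta=1/(1+\epsilon)$.

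> **Algorithm Pairs**
>
> $C_1=2^m$; $Q=\emptyset$.
>
> **For** $i=1,2,\dots$ **do**
>
> 1. $w_i=\mathrm{Restrict}_\delta(y,\ x<C_i)$. **If** the answer is NO, **return** $Q$.
> 2. $a_i=\mathrm{DualRestrict}_\delta\big(x,\ y\le(1+\delta)\,y(w_i)\big)$.
> 3. $b_i=\mathrm{DualRestrict}_\delta\big(x,\ y\le(1+\epsilon)\,y(w_i)\big)$.
> 4. Add $a_i$ and $b_i$ to $Q$, and set $C_{i+1}=x(b_i)/(1+\epsilon)$.

### 3.2.3 Analysis

**Fact 3.4.** *Steps 2 and 3 return solutions, and $C_{i+1}<C_i/(1+\epsilon)$.*

*Proof.* The solution $w_i$ meets both bounds, so neither answer is NO, and (D) gives $x(b_i)\le x(w_i)<C_i$. ∎

All values exceed $2^{-m}$, so the algorithm stops after $r\le1+2m/\log_2(1+\epsilon)$ complete rounds.

**Lemma 3.5.** *The set $Q$ is an $\epsilon$-Pareto set.*

*Proof.* Let $s$ be a solution. The final NO gives $x(s)\ge C_{r+1}$, and $x(s)<C_1$, so $C_{i+1}\le x(s)<C_i$ for some $i\in[r]$.

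If $y(s)\ge(1+\delta)y(w_i)$, then $b_i$ covers $s$, because
$$x(b_i)=(1+\epsilon)C_{i+1}\le(1+\epsilon)x(s),\qquad y(b_i)\le(1+\delta)(1+\epsilon)y(w_i)\le(1+\epsilon)y(s).$$
Otherwise $s$ meets the bound in step 2, and $a_i$ covers $s$, because (D) and (R) give
$$x(a_i)\le x(s),\qquad y(a_i)\le(1+\delta)^2y(w_i)\le(1+\delta)^3y(s)\le(1+\epsilon)y(s).\qquad ∎$$

**Lemma 3.6.** *No solution covers two of the witnesses $w_1,\dots,w_r$. Hence $r\le\mathrm{OPT}_\epsilon$.*

*Proof.* A solution $p$ that covers $w_i$ meets the bound in step 3 of round $i$. By (D), for every $j>i$,
$$x(p)\ge x(b_i)=(1+\epsilon)C_{i+1}\ge(1+\epsilon)C_j>(1+\epsilon)x(w_j),$$
so $p$ does not cover $w_j$. An $\epsilon$-Pareto set therefore needs a different point for each witness. ∎

The algorithm outputs at most $2r$ points and makes $3r+1$ calls. Apart from $C_1$, each bound passed to a routine is an objective value multiplied by $1+\delta$, $1+\epsilon$ or $1/(1+\epsilon)$, so all numbers have polynomial length. Together with Lemma 3.3 and the bound on $r$ that follows Fact 3.4, this proves the main result.

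**Theorem 3.7.** *For every rational $\epsilon>0$, Algorithm Pairs returns an $\epsilon$-Pareto set of size at most $2\,\mathrm{OPT}_\epsilon$. It makes at most $3\,\mathrm{OPT}_\epsilon+1$ calls in total to $\mathrm{Restrict}_\delta$ and $\mathrm{DualRestrict}_\delta$, where one may take $1/\delta=3+3/\epsilon$. If the problem has a (fully) polynomial Restricted routine for one of its objectives, the algorithm is (fully) polynomial.*

## 3.3 Applications

The hypothesis and the condition on $\delta$ are those of [DY], so Theorem 3.7 applies to every problem to which their algorithm does. The Restricted problem has a fully polynomial approximation scheme for shortest paths [LR] and a polynomial one for spanning trees [GR, HL]. An $\epsilon$-Pareto set of at most twice the minimum size can thus be found in fully polynomial time for BSP and in polynomial time for BST. By Theorem 3.1, unless P = NP, neither problem admits a smaller factor for any fixed rational $\epsilon>0$.

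# 4 Conclusion

The factor 2 for bi-objective problems with a Restricted routine follows from a packing argument. The algorithm finds $r$ solutions, no two of which can be covered together, and at most $2r$ solutions that cover everything. Each run therefore establishes $r\le\mathrm{OPT}_\epsilon\le2r$, and the analysis never examines the structure of an optimal set.

# References

[BJV] C. Bazgan, F. Jamain, D. Vanderpooten. Approximate Pareto sets of minimal size for multi-objective optimization problems. *Operations Research Letters*, 43(1), pp. 1–6, 2015.

[DY] I. Diakonikolas, M. Yannakakis. Small approximate Pareto sets for bi-objective shortest paths and other problems. *SIAM J. Comput.*, 39(4), pp. 1340–1371, 2009. We follow the text and numbering of arXiv:0805.2646.

[GJ] M. R. Garey, D. S. Johnson. *Computers and Intractability*. W. H. Freeman, 1979.

[GR] M. X. Goemans, R. Ravi. The constrained minimum spanning tree problem. In *Proc. SWAT*, pp. 66–75, 1996.

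[HB+] A. Herzel, C. Bazgan, S. Ruzika, C. Thielen, D. Vanderpooten. One-exact approximate Pareto sets. *Journal of Global Optimization*, 80, pp. 87–115, 2021.

[HL] R. Hassin, A. Levin. An efficient polynomial time approximation scheme for the constrained minimum spanning tree problem using matroid intersection. *SIAM J. Comput.*, 33(2), pp. 261–268, 2004.

[KP] V. Koltun, C. H. Papadimitriou. Approximately dominating representatives. *Theoretical Computer Science*, 371, pp. 148–154, 2007.

[LR] D. H. Lorenz, D. Raz. A simple efficient approximation scheme for the restricted shortest path problem. *Operations Research Letters*, 28(5), pp. 213–219, 2001.

[PY] C. H. Papadimitriou, M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. In *Proc. FOCS*, pp. 86–92, 2000.

[VY] S. Vassilvitskii, M. Yannakakis. Efficiently computing succinct trade-off curves. *Theoretical Computer Science*, 348, pp. 334–356, 2005.
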